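# A short proof of the three-colour hat guessing theorem for cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Szczechla proved that the three-colour hat guessing game on the cycle $C_N$ can be won if and only if $N=4$ or $3\mid N$. We give a short, self-contained proof. The case analysis of the original argument is replaced by one count in a $3\times3$ grid and one telescoping sum.

## 1. Introduction

There are $N\ge3$ players around a table, indexed by $k\in\mathbb Z_N$. Player $k$ wears a hat of colour $x_k\in\mathbb Z_3$, sees only her two neighbours, and guesses that her own colour is $f_k(x_{k-1},x_{k+1})$. The *strategy* $f=(f_k)$ is *winning* if, for every colouring $x\in\mathbb Z_3^N$, at least one player is right.

**Theorem 1** (Szczechla [7]). *A winning strategy exists if and only if $N=4$ or $3\mid N$.*

### Previous work

Butler, Hajiaghayi, Kleinberg and Leighton [2] showed that the three-colour game cannot be won on a tree. Gadouleau and Georgiou [4] found winning strategies for $N=4$ and for $6\mid N$. Szczechla [7] then proved Theorem 1.

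The hard half of the theorem is "only if", and Szczechla's is the only proof of it that I know. Alon, Ben-Eliezer, Shangguan and Tamo [1] treat the special case of linear strategies. Kokhas and Latyshev [5], and Chizewer, McInnis, Sohrabi and Kaistha [3], use the theorem as an input to wider classifications. McInnis [6] applies Szczechla's method to cycles whose players have different numbers of colours.

Szczechla begins with a counting identity. He uses it to colour and orient the edges of an auxiliary graph on $3N$ vertices, proves a five-part structure lemma, and defines an invariant $\chi(f)\in\{0,1,2,3\}$. Each value of $\chi$ then has its own argument:

- For $\chi=0$ he counts extensions of paths, in two subcases.
- For $\chi=1$ he uses a directed cycle supplied by the structure lemma.
- For $\chi=2$ he reconstructs the strategy and defeats it separately for odd $N$ and for even $N\ge6$.
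- For $\chi=3$ he reconstructs the edge colouring and follows its monochromatic paths.

### What is new

The contribution is a simpler proof of the hard half. It has two new ingredients.

1. A single count, $7>3+3$, replaces the cases $\chi=0,1,2$ and all their subcases (Step 2 below). It also shows why $N=4$ is exceptional.
2. The case $\chi=3$ becomes a telescoping sum, because Latin squares of order 3 are affine (Step 3).

The auxiliary graph, the invariant $\chi$, the strategy tables and the parity distinction are no longer needed.

The other ingredients are known, and are reproved here in full. The winning strategies are those of [4, 7], written in terms of successive differences of colours, an encoding also used in [5]. Lemma 4 is the path case of the tree theorem of [2]. Step 1 is a numerical form of Szczechla's opening argument (Lemmas 2 and 3(c) of the arXiv version of [7]). No outside result is assumed.

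## 2. The winning strategies

### Four players

Working in $\mathbb Z_3$, put $p=x_0-x_1-x_3$ and $q=x_2-x_1+x_3$. Then
$$p+q=x_0+x_1+x_2,\qquad p-q=x_0-x_2+x_3 .$$
Players $0,2,1,3$ guess the colours that would make $p$, $q$, $p+q$, $p-q$ vanish, respectively. Each can do this from what she sees. If $p$ and $q$ are both nonzero then $p=\pm q$, so somebody is always right.

### Descent strategies

For each $k\in\mathbb Z_N$ choose a sign $\varepsilon_k=\pm1$ and a constant $t_k\in\mathbb Z_3$, and put $T=\sum_k t_k$. Given a colouring $x$, define *weights* $w_k\in\{0,1,2\}$ by
$$w_k\equiv \varepsilon_{k+1}x_{k+1}-\varepsilon_kx_k+t_k \pmod 3 .$$

Player $k$ knows $w_{k-1}+w_k$ modulo 3, since $x_k$ cancels. Her three possible colours give the three ordered pairs $(w_{k-1},w_k)$ with this sum. Exactly one of these has $w_{k-1}>w_k$, because the descending pairs $(1,0),(2,0),(2,1)$ have sums $1,2,0$ modulo 3. In the *descent strategy* she guesses the corresponding colour. Thus she is right if and only if $w_{k-1}>w_k$.

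**Proposition 2.** *A descent strategy is winning if and only if $3\mid N$ and $T\ne0$.*

*Proof.* Everybody is wrong exactly when $w_0\le w_1\le\dots\le w_{N-1}\le w_0$, that is, when all the weights are equal.

The weight sequences that occur are exactly those with sum $T$ modulo 3. Indeed, the sum telescopes to $T$, and we can prescribe $w_0,\dots,w_{N-2}$ freely by choosing $x_1,\dots,x_{N-1}$ in turn.

So the strategy wins if and only if $Ns\equiv T\pmod 3$ has no solution $s$. This means that $3\mid N$ and $T\neq0$. ∎

Theorem 1 now follows from the next proposition.

**Proposition 3.** *For $N\ge5$, every winning strategy is a descent strategy.*

## 3. Proof of Proposition 3

An *arc* is a nonempty set of fewer than $N$ consecutive players.

**Lemma 4.** *Fix a strategy and the hats outside an arc. Forbid at most one colour to one end player of the arc. Then the arc can be coloured, respecting this prohibition, so that all its players are wrong.*

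*Proof.* By symmetry, let the arc be $\{1,\dots,m\}$, with the prohibition at player 1. If $m=1$, her guess is already determined, and we give her a permitted colour different from it.

If $m>1$, her guess depends only on $x_2$. There are three values of $x_2$ and at least two permitted colours, so some permitted colour is guessed for at most one value of $x_2$. Give her that colour, forbid that value (if there is one) to player 2, and apply induction to $\{2,\dots,m\}$. ∎

From now on, $N\ge5$ and $f$ is winning.

### Step 1. Recovering the weights

Define $3\times3$ matrices $L_k$ and $R_k$, with rows indexed by $b$ and columns by $c$, by
$$L_k(b,c)=\#\{u: f_k(u,c)=b\},\qquad R_k(b,c)=\#\{u: f_{k+1}(b,u)=c\}.$$
Each column of $L_k$ and each row of $R_k$ sums to 3.

Suppose that $x_k=b$ and $x_{k+1}=c$. To make players $k$ and $k+1$ wrong, it suffices to forbid $L_k(b,c)$ colours to player $k-1$ and $R_k(b,c)$ colours to player $k+2$. If this were at most one prohibition in total, Lemma 4 would make the other $N-2$ players wrong as well. So all nine entries of $L_k+R_k$ are at least 2. They add up to 18, and hence
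$$L_k(b,c)+R_k(b,c)=2\quad\text{for all }b,c. \tag{1}$$

The same argument with three hats gives
$$R_{k-1}(a,b)>R_k(b,c)\ \Longrightarrow\ f_k(a,c)=b. \tag{2}$$
Indeed, suppose (2) fails, and set $(x_{k-1},x_k,x_{k+1})=(a,b,c)$. Player $k$ is wrong. The number of prohibitions needed to make players $k-1$ and $k+1$ wrong is
$$L_{k-1}(a,b)+R_k(b,c)=2-R_{k-1}(a,b)+R_k(b,c)\le1 .$$
So Lemma 4 makes the other $N-3$ players wrong as well, a contradiction.

### Step 2. Every $R_k$ is a Latin square

By (1), the entries of $R_k$ lie in $\{0,1,2\}$, and its columns, like its rows, sum to 3. So each row or column is either a permutation of $(0,1,2)$ or equal to $(1,1,1)$. In the second case we call it *flat*. Flatness spreads in two ways.

**(i)** *If $R_k$ has a flat row, it has a flat column.* The matrix then contains at most two zeros, so some column contains none.

**(ii)** *If column $b$ of $R_{k-1}$ is flat, so is row $b$ of $R_k$.* Otherwise $R_k(b,c)=0$ for some $c$. Then (2) gives $f_k(a,c)=b$ for all three $a$, so $L_k(b,c)=3$, contrary to (1).

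Suppose that some $R_j$ has a flat row or column. Applying (i) and (ii) around the cycle, we find for every $k$ a colour $b_k$ such that column $b_k$ of $R_{k-1}$ and row $b_k$ of $R_k$ are flat. By (1), we have $R_{k-1}(a,b_k)=L_k(b_k,c)=1$ for all $a,c$. By the definitions of $R$ and $L$, this says that
$$\{(a,c): f_k(a,c)=b_k\}\ \text{ is the graph of a bijection.}$$

Set $x_0=b_0$ and $x_3=b_3$. There are then permutations $\pi,\sigma$ of the colours such that
$$\text{player 0 is right}\iff x_1=\pi(x_{N-1}),\qquad \text{player 3 is right}\iff x_2=\sigma(x_4).$$

Since $N\ge5$, the set $I=\{4,\dots,N-1\}$ is an arc. Its players see neither $x_1$ nor $x_2$. Call a colouring of $I$ *good* if it makes them all wrong. There are good colourings $y,z$ with
$$y_4\ne z_4\quad\text{and}\quad y_{N-1}\ne z_{N-1}.$$
To see this, use Lemma 4 to find two good colourings that differ at player $4$. If they agree at player $N-1$, the lemma gives a third that differs from both there, and it differs from at least one of them at player $4$.

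Now view the nine choices of $(x_1,x_2)$ as the cells of a $3\times3$ grid. When $I$ is coloured by $y$, players 0 and 3 are both wrong on the $2\times2$ block left after deleting row $\pi(y_{N-1})$ and column $\sigma(y_4)$. The block for $z$ omits a different row and a different column. So the two blocks share exactly one cell, and together they cover seven cells.

Player 1 is right on only three cells, one for each value of $x_2$. Likewise, player 2 is right on only three. Since
$$7>3+3,$$
both are wrong on some cell of one of the blocks. This cell, together with the corresponding colouring $y$ or $z$, makes everybody wrong. The contradiction shows that no row or column is flat, so every $R_k$ is a Latin square.

### Step 3. The weights telescope

First, (2) is now an equivalence:
$$R_{k-1}(a,b)>R_k(b,c)\iff f_k(a,c)=b. \tag{3}$$
To see this, fix $a$ and $b$. Row $b$ of $R_k$ is a permutation of $(0,1,2)$, so exactly $R_{k-1}(a,b)$ colours $c$ satisfy the left side. By the definition of $R_{k-1}$, the same number satisfy the right side. Together with (2), this proves (3).

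The six permutations of $\mathbb Z_3$ are the maps $c\mapsto\pm c+t$. Two such maps with opposite slopes agree somewhere, so all rows of the Latin square $R_k$ have the same slope $\beta_k$. Its column $0$ is also such a map, say $b\mapsto\alpha_kb+t_k$. Therefore
$$R_k(b,c)\equiv\alpha_kb+\beta_kc+t_k\pmod 3,\qquad \alpha_k,\beta_k\in\{1,-1\}.$$

Suppose that $\alpha_k=\beta_{k-1}$. Choose $a,c$ with $R_{k-1}(a,0)=R_k(0,c)$. Then $R_{k-1}(a,b)=R_k(b,c)$ for every $b$, which contradicts (3) for $b=f_k(a,c)$.

Hence $\alpha_k=-\beta_{k-1}$ for all $k$. Putting $\varepsilon_k=\beta_{k-1}$, we get
$$R_k(x_k,x_{k+1})\equiv\varepsilon_{k+1}x_{k+1}-\varepsilon_kx_k+t_k\pmod 3 .$$
So $R_k(x_k,x_{k+1})$ is the weight $w_k$ of Section 2, and (3) says that player $k$ is right exactly when $w_{k-1}>w_k$. Thus $f$ is a descent strategy. This proves Proposition 3, and with it Theorem 1. ∎

**Remark.** Everything in Section 3 also holds for $N=4$, except the grid count in Step 2 and what is deduced from it. That count needs a player outside $\{0,1,2,3\}$, whose hat can be varied to produce two different blocks. The four-player strategy of Section 2 escapes at exactly this point: all rows and columns of its matrices $R_k$ are flat.
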